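\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^{d}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lah}{\alpha_h}
\newcommand{\uah}{\beta_h}
\newcommand{\PG}{\textup{(P)}}
\newcommand{\Pa}{\textup{(P1)}}
\newcommand{\Pb}{\textup{(P2)}}
\newcommand{\Pc}{\textup{(P3)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
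\allowdisplaybreaks

\title[Heat kernels without the parametrix series]{Heat kernels of non-symmetric L\'evy-type operators without the parametrix series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Grzywny and Szczypkowski on the existence and uniqueness of the heat kernel of a non-local operator with jump intensity $\kappa(x,z)J(z)$. Here $J$ is comparable with a unimodal L\'evy density that has a weak scaling property, and $\kappa$ is H\"older continuous in $x$ and lies between two positive constants. Levi's construction is replaced by one a priori estimate, obtained by freezing $\kappa$ first at the pole and then at the point of evaluation. The same estimate gives the upper bounds for the kernel and for its fractional derivative.
\end{abstract}

\maketitle

\section{Introduction}

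Our aim is to prove \cite[Theorem~1.1]{GS}, under the original assumptions, by a simpler method. We begin with the setting. Let $\nu\colon[0,\infty)\to[0,\infty]$ be non-increasing, with
$$
0<\int_{\Rd}(1\land|z|^2)\,\nu(|z|)\,dz<\infty\,.
$$
Let $J$ and $\kappa$ be Borel functions such that, for some $\gamma_0\geq1$, $\beta\in(0,1)$ and all $x,y,z\in\Rd$,
\begin{gather}
\gamma_0^{-1}\nu(|z|)\leq J(z)\leq\gamma_0\,\nu(|z|)\,,\label{e:J}\\
0<\kappa_0\leq\kappa(x,z)\leq\kappa_1\,,\qquad
|\kappa(x,z)-\kappa(y,z)|\leq\kappa_2|x-y|^{\beta}\,.\label{e:kappa}
\end{gather}
For $r>0$ put
$$
h(r):=\int_{\Rd}\Big(1\land\frac{|z|^2}{r^2}\Big)\nu(|z|)\,dz\,,\qquad
K(r):=r^{-2}\int_{|z|<r}|z|^2\,\nu(|z|)\,dz\,.
$$
Two scaling conditions will occur, with constants $\lah,\uah\in(0,2]$ and $0<c_h\leq1\leq C_h$:
\begin{align}
h(r)&\leq C_h\lambda^{\lah}h(\lambda r)\,,\qquad \lambda,r\in(0,1]\,,\label{e:wlsc}\\
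h(r)&\geq c_h\lambda^{\uah}h(\lambda r)\,,\qquad \lambda,r\in(0,1]\,.\label{e:wusc}
\end{align}

\begin{defn}
Condition $\PG$ means that \eqref{e:J}--\eqref{e:wlsc} hold together with one of the following:
\begin{itemize}
\item[$\Pa$] $\lah>1$;
\item[$\Pb$] \eqref{e:wusc} holds and $\lah\leq\uah<1$;
\item[$\Pc$] $J(z)=J(-z)$ and $\kappa(x,z)=\kappa(x,-z)$ for all $x,z\in\Rd$.
\end{itemize}
\end{defn}

According to the case, we write
$$
\delta f(x;z):=\begin{cases}
f(x+z)-f(x)-\ind_{|z|<1}\langle z,\nabla f(x)\rangle & \text{under }\Pa,\\
f(x+z)-f(x) & \text{under }\Pb,\\
\frac12\big(f(x+z)+f(x-z)-2f(x)\big) & \text{under }\Pc,
\end{cases}
$$
and
$$
\LL^{\kappa,\eps}f(x):=\int_{|z|>\eps}\delta f(x;z)\,\kappa(x,z)J(z)\,dz\,,\qquad \eps\in[0,1]\,.
$$
These integrals are required to converge absolutely, and under $\Pa$ the gradient is required to exist everywhere. The \emph{strong operator} is $\LL^{\kappa}:=\LL^{\kappa,0}$. It is extended by the \emph{weak operator} $\LL^{\kappa,0^+}f:=\lim_{\eps\to0^+}\LL^{\kappa,\eps}f$, where the limit is pointwise.

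The following is \cite[Theorem~1.1]{GS}.

\begin{theorem}\label{t:main}
Assume $\PG$. Exactly one function $p^{\kappa}$ on $(0,\infty)\times\Rd\times\Rd$ has the properties below.
\begin{itemize}
\item[(i)] $\partial_tp^{\kappa}(t,x,y)=\LL_x^{\kappa,0^+}p^{\kappa}(t,x,y)$ whenever $t>0$ and $x\neq y$.
\item[(ii)] $p^{\kappa}$ is jointly continuous, and every $f\in C_c^{\infty}(\Rd)$ satisfies
$$
\lim_{t\to0^+}\sup_{x\in\Rd}\Big|\int_{\Rd}p^{\kappa}(t,x,y)f(y)\,dy-f(x)\Big|=0\,.
$$
\item[(iii)] Given $0<t_0<T$, one can find $c>0$ and $f_0\in L^1(\Rd)$ such that
$$
|p^{\kappa}(t,x,y)|\leq cf_0(x-y)\,,\qquad |\LL_x^{\kappa,\eps}p^{\kappa}(t,x,y)|\leq c
$$
for all $t\in(t_0,T]$, $x,y\in\Rd$ and $\eps\in(0,1]$.
\item[(iv)] Under $\Pa$, $\sup_{x,y}|\nabla_xp^{\kappa}(t,x,y)|<\infty$ for each $t>0$.
\end{itemize}
\end{theorem}

The proof yields more. The function $h$ is a decreasing homeomorphism of $(0,\infty)$, so we may put
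$$
r_t:=h^{-1}(1/t)\,,\qquad
\Upsilon_t(x):=r_t^{-d}\land\frac{tK(|x|)}{|x|^d}\,,\qquad
Df(x):=\int_{\Rd}|\delta f(x;z)|\,\nu(|z|)\,dz\,.
$$

\begin{theorem}\label{t:further}
Assume $\PG$.
\begin{enumerate}
\item[\rm(1)] (Markov kernel) $p^{\kappa}$ is non-negative, has integral $1$ in $y$, and satisfies the Chapman--Kolmogorov equation.
\item[\rm(2)] (Strong operator) $\LL_x^{\kappa}p^{\kappa}$ is jointly continuous and equals $\partial_tp^{\kappa}$ everywhere.
\item[\rm(3)] (Estimates) For each $T>0$ there is $c>0$ such that on $(0,T]\times\Rd\times\Rd$,
$$
p^{\kappa}(t,x,y)+t\,D_xp^{\kappa}(t,x,y)\leq c\,\Upsilon_t(x-y)\,,
$$
and under $\Pa$ also $r_t|\nabla_xp^{\kappa}(t,x,y)|\leq c\,\Upsilon_t(x-y)$.
\end{enumerate}
\end{theorem}

This recovers parts (1)--(5), (7), (8) of \cite[Theorem~1.2]{GS}, and part (6) under $\Pa$. The other complements in \cite{GS} (further regularity, the analysis of the semigroup, lower bounds) are not reproved here.

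We now discuss earlier proofs. The stable-like case was treated in \cite{CZ16} and, without symmetry in $z$, in \cite{CZ17,Jin}. More general jump measures appear in \cite{KSV,KK,GS}. Later work allows internal drifts \cite{Sz}, and time-dependent Dini coefficients for a different class of densities $J$ \cite{CZ20}. An abstract framework leading to weak fundamental solutions is given in \cite{MS}. All these papers use Levi's parametrix method \cite{Levi}. In \cite{GS} the kernel is sought as the frozen kernel plus a volume potential, whose density $q$ is the sum of a series. The hard part is to apply $\LL^{\kappa}$ and $\partial_t$ to the potential, because the resulting integrals do not converge absolutely. This calls for H\"older estimates of $q$ in both space variables, cancellation estimates for the frozen kernels, and a many-parameter family of convolution inequalities.

None of these is needed below. Let $u_t=p^{\kappa}(t,\cdot,y)$. If $\kappa$ is frozen at a point $w$, the error term in Duhamel's formula at $(s,x')$ is at most a multiple of $(|x'-w|^{\beta}\land1)Du_s(x')$. Applying $D$ to the formula at $(t,x)$, we get an inequality in which $Du$ is the only unknown. It has two singularities, at $(0,y)$ and at $(t,x)$. The choice $w=y$ makes the first one integrable, and the choice $w=x$ the second. We therefore use $w=y$ for a short initial fraction of the time and $w=x$ afterwards. Then the integrals converge absolutely, and $Du$ can be absorbed into the left-hand side. Existence and continuity in $y$ both follow from one compactness statement.

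Several ingredients are borrowed. Estimating derivatives of a heat kernel by Duhamel's formula frozen at the point of evaluation, first for regularized coefficients and then by compactness, is the strategy of Menozzi, Pesce and Zhang \cite{MPZ}. Menozzi and Zhang \cite{MZ} follow it for stable operators and bound the same quantity $Du$. These two papers are the closest to ours, but they first bound the kernel itself by a parametrix expansion. A change of the freezing point in time is used for Schauder estimates in \cite{CHM,CMP}. What we add is the closed estimate of Proposition~\ref{p:apriori}, which needs no previous quantitative bound on the kernel, and the construction based on it. The results of Sections~\ref{s:frozen} and~\ref{s:app} are essentially known \cite{GS2,GS}; for the splitting of jumps used there see \cite{KS,CZ20}. We prove them anyway, so that only textbook analysis is assumed. Uniqueness is deduced from a maximum principle, as in \cite{CZ16,GS}.

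Section~\ref{s:frozen} deals with constant coefficients. The kernel is constructed for small times in Section~\ref{s:constr}, and the theorems are proved in Section~\ref{s:main}. Elementary facts about the bound function are gathered in Section~\ref{s:app}, which is independent of the other sections.

We finish with notation. Condition $\PG$ is in force throughout. Constants $C,c>0$ may change from line to line and, unless we say otherwise, depend only on $d$, $\nu$ and the constants in $\PG$. We set $m:=1$ under $\Pb$ and $m:=2$ otherwise, and
$$
T_1:=\frac1{h(1)}\,,\quad
\gamma:=\frac{\beta\land\lah}{4}\,,\quad
\omega(x):=|x|^{2\gamma}\land1\,,\quad
k(r):=\frac{K(r)}{r^d}\,,\quad
\rho_t(x):=k(r_t\vee|x|)\,.
$$
The function $\omega$ is subadditive, and $r_t\leq1$ for $t\leq T_1$. By Lemma~\ref{l:rho}, $t\rho_t$ is comparable with $\Upsilon_t$. Convolutions act in the space variable, and $\widehat f(\xi)=\int e^{-i\langle\xi,x\rangle}f(x)\,dx$.

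\section{Analysis of the frozen kernels}\label{s:frozen}

Here $t\in(0,T_1]$, and $\fK=\fK(z)$ is a Borel function with values in $[\kappa_0,\kappa_1]$, even under $\Pc$. All constants are uniform in $\fK$. With $e_\xi(x)=e^{i\langle\xi,x\rangle}$, let
$$
\Psi^{\fK}(\xi):=-\int_{\Rd}\delta e_\xi(0;z)\,\fK(z)J(z)\,dz\,.
$$
Suppose that $f$ is continuous ($C^1$ under $\Pa$) and that $f,Df\in L^1$. For $\nu(|z|)dz$-almost every $z$ the function $\delta f(\cdot\,;z)$ is integrable, and its Fourier transform is $\delta e_\xi(0;z)\widehat f(\xi)$. Fubini's theorem gives
\begin{equation}\label{e:symbol}
\widehat{\LL^{\fK}f}=-\Psi^{\fK}\widehat f\,.
\end{equation}

\begin{lemma}\label{l:D}
We have
\begin{equation}\label{e:big}
\int_{|z|\geq r_t}\rho_t(x\pm z)\,\nu(|z|)\,dz\leq Ct^{-1}\rho_t(x)\,.
\end{equation}
If $f\in C^2(\Rd)$ and $|\nabla^jf|\leq r_t^{-j}\rho_t$ for $j=0,1,2$, then $Df\leq Ct^{-1}\rho_t$.
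\end{lemma}

\begin{proof}
For $|z|\geq r_t$ we have $\nu(|z|)\leq C\rho_t(z)$ by \eqref{e:k}. So the integral in \eqref{e:big} is at most $C\rho_t*\rho_t(x)$, and Lemma~\ref{l:rho}(f),(b) applies.

For $|z|<r_t$, Taylor's formula and Lemma~\ref{l:rho}(c) give $|\delta f(x;z)|\leq C(|z|/r_t)^m\rho_t(x)$. For $|z|\geq r_t$ we bound $|\delta f(x;z)|$ by $\rho_t(x+z)+\rho_t(x-z)+\rho_t(x)$, adding $\ind_{|z|<1}(|z|/r_t)\rho_t(x)$ under $\Pa$. Now integrate, using \eqref{e:big}, Lemma~\ref{l:mom} and $h(r_t)=1/t$.
\end{proof}

\begin{proposition}\label{p:frozen}
The function $e^{-t\Psi^{\fK}}$ is the Fourier transform of a smooth real function $g_t^{\fK}$ with integral $1$, and
\begin{equation}\label{e:g}
|\nabla^jg_t^{\fK}|\leq Cr_t^{-j}\,t\rho_t\quad(j=0,1,2)\,,\qquad Dg_t^{\fK}\leq C\rho_t\,.
\end{equation}
Moreover, $\nabla^jg_t^{\fK}(x)$ is sequentially continuous in $(t,x,\fK)$, for almost everywhere convergence of $\fK$.
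\end{proposition}

\begin{proof}
Write $r=r_t$ and $n=\fK J$. Then $\Psi^{\fK}(\xi)=\Psi_0(\xi)+\int_{|z|\geq r}(1-e^{i\langle\xi,z\rangle})n(z)\,dz$, where
$$
\Psi_0(\xi)=\int_{|z|<r}\big(1-e^{i\langle\xi,z\rangle}+i\langle\xi,z\rangle\big)n(z)\,dz+i\langle\xi,b\rangle\,.
$$
The vector $b$ equals $\int_{r\leq|z|<1}z\,n(z)dz$, $-\int_{|z|<r}z\,n(z)dz$ and $0$ in the three cases. By Lemma~\ref{l:mom}, $t|b|\leq Cr$ and $t\int_{|z|<r}|z/r|^2n(z)dz\leq C$. Hence each derivative of positive order of $\Phi(\xi):=t\Psi_0(\xi/r)$ is bounded by a constant times $1+|\xi|$. Also $\operatorname{Re}\Phi\geq0$, and for $|\xi|\geq1$, by \eqref{e:Kh} and \eqref{e:wlsc},
$$
\operatorname{Re}\Phi(\xi)\geq ct\int_{|z|<r/|\xi|}\langle\xi/r,z\rangle^2\,\nu(|z|)\,dz
=\frac{ct}{d}\,K(r/|\xi|)\geq c|\xi|^{\lah}\,.
$$
Thus $e^{-\Phi}$, and with it its inverse Fourier transform, stays in a bounded subset of the Schwartz space. After rescaling, the real function $G$ with $\widehat G=e^{-t\Psi_0}$ satisfies
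$$
|\nabla^jG(x)|\leq Cr^{-j-d}(1+|x|/r)^{-d-2}\leq Cr^{-j}\,t\rho_t(x)\,,\qquad j=0,1,2\,,
$$
where the last step uses Lemma~\ref{l:rho}(b),(c).

The operator $Af(x):=t\int_{|z|\geq r}(f(x+z)-f(x))n(z)\,dz$ commutes with derivatives. By \eqref{e:big}, its norm with respect to $\|f/\rho_t\|_\infty$ is at most $C$. So $g_t^{\fK}:=e^AG$ has the required Fourier transform and satisfies the first bound in \eqref{e:g}. The second follows from Lemma~\ref{l:D}. Finally, $\Psi^{\fK}(0)=0$, and $|e^{-t\Psi^{\fK}(\xi)}|\leq C\exp(-c|r_t\xi|^{\lah})$. The continuity follows from Fourier inversion and dominated convergence.
\end{proof}

The class of coefficients $\fK$ is convex and $\Psi^{\fK}$ is linear in $\fK$. This has two useful consequences.

\begin{corollary}\label{c:convex}
If $s+t\leq T_1$, then $g_s^{\fK_0}*g_t^{\fK_1}=g_{s+t}^{\fK}$ with $\fK=(s\fK_0+t\fK_1)/(s+t)$. Furthermore,
\begin{equation}\label{e:lip}
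|g_t^{\fK_1}-g_t^{\fK_0}|\leq C\|\fK_1-\fK_0\|_\infty\,t\rho_t\,.
\end{equation}
\end{corollary}

\begin{proof}
Compare Fourier transforms. This gives the first claim and, by \eqref{e:symbol}, the identity
$$
g_t^{\fK_1}-g_t^{\fK_0}=t\int_0^1(\LL^{\fK_1}-\LL^{\fK_0})\,g_t^{\theta\fK_1+(1-\theta)\fK_0}\,d\theta\qquad\text{a.e.}
$$
Now use \eqref{e:g} and the continuity of both sides of \eqref{e:lip}.
\end{proof}

\section{Construction of the heat kernel}\label{s:constr}

We place the pole at the origin and let the coefficient vary instead. Let $\cA$ be the set of Borel functions $a(x,z)$ with values in $[\kappa_0,\kappa_1]$, even in $z$ under $\Pc$, such that
$$
|a(x,z)-a(x',z)|\leq(\kappa_1\vee\kappa_2)\,\omega(x-x')\,.
$$
It contains $(x,z)\mapsto\kappa(x+y,z)$ for every $y$. We work on a time interval $(0,T_0]$ with $T_0\leq T_1$. The number $T_0$ will be chosen in Proposition~\ref{p:apriori}; until then the constants do not depend on it.

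\subsection{Duhamel's formula}

A function $u=u_t(x)$ on $(0,T_0]\times\Rd$ is called \emph{regular} if it is continuous, has a continuous spatial gradient under $\Pa$, and satisfies
$$
|u_t|+t\,Du_t\leq C_u\,t\rho_t
$$
for some finite $C_u$. Given such $u$, $a\in\cA$ and $w\in\Rd$, we write
$$
g_t^w:=g_t^{a(w,\cdot)}\,,\qquad F_t^w:=\big(\LL^a-\LL^{a(w,\cdot)}\big)u_t\,.
$$
Then
\begin{equation}\label{e:F}
|F_t^w(x)|\leq C\,\omega(x-w)\,Du_t(x)\,.
\end{equation}

\begin{defn}
Let $a\in\cA$, $\tau\in[0,T_0)$ and $\mu\in\R$. An \emph{$(a,\tau)$-solution of mass $\mu$} is a regular function $u$ such that, on $(0,T_0]\times\Rd$,
\begin{equation}\label{e:mild}
u_t=\mu g_t^0+\int_{\tau\land t}^tg_{t-s}^0*F_s^0\,ds\,.
\end{equation}
If the mass is not mentioned, it equals $1$.
\end{defn}

The integral converges absolutely by \eqref{e:g}, \eqref{e:F} and Lemma~\ref{l:rho}(f). We are interested in $\tau=0$. A positive $\tau$ keeps the coefficient frozen up to time $\tau$, which will make the approximating solutions easy to find.

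\begin{lemma}\label{l:duhamel}
Let $u$ be an $(a,\tau)$-solution of any mass. If $\tau\leq\sigma<t\leq T_0$ and $\sigma>0$, then
\begin{equation}\label{e:eq}
u_t-u_\sigma=\int_\sigma^t\LL^au_s\,ds\qquad\text{a.e. in }\Rd\,,
\end{equation}
and for every $w\in\Rd$, everywhere in $\Rd$,
\begin{equation}\label{e:duhamel}
u_t=g_{t-\sigma}^w*u_\sigma+\int_\sigma^tg_{t-s}^w*F_s^w\,ds\,.
\end{equation}
The increment $\delta$ may be applied under the integral signs in \eqref{e:duhamel}.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rho}(d), $\|F_s^0\|_1\leq CC_us^{\gamma-1}$. Take the Fourier transform of \eqref{e:mild}. For each $\xi$ the function $t\mapsto\widehat u_t(\xi)$ is absolutely continuous on $[\sigma,T_0]$, and by \eqref{e:symbol}, for almost every $t$,
$$
\partial_t\widehat u_t=-\Psi^{a(0,\cdot)}\widehat u_t+\widehat{F_t^0}
=\widehat{\LL^au_t}=-\Psi^{a(w,\cdot)}\widehat u_t+\widehat{F_t^w}\,.
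$$
Integration gives \eqref{e:eq} and \eqref{e:duhamel} almost everywhere. Since $F_s^w$ is bounded uniformly in $s\geq\sigma$, both sides of \eqref{e:duhamel} are continuous in $x$. The last claim needs proof only under $\Pa$. In that case $\|\nabla g_s^w\|_1\leq C/r_s\leq Cs^{-1/\lah}$ is integrable in $s$, so we may differentiate under the integral.
\end{proof}

\subsection{The a priori estimate}

The next result is the core of the paper.

\begin{proposition}\label{p:apriori}
There are $T_0\in(0,T_1]$ and $C$ such that, for all $a\in\cA$ and $\tau\in[0,T_0)$, every $(a,\tau)$-solution $u$ of mass $\mu$ satisfies
\begin{equation}\label{e:apriori}
Du_t\leq C|\mu|\rho_t\,,\qquad
|u_t-\mu g_t^0|\leq C|\mu|\,(\omega+t^\gamma)\,t\rho_t\,,
\end{equation}
and under $\Pa$ also $r_t|\nabla u_t|\leq C|\mu|\,t\rho_t$. In particular, there is at most one $(a,\tau)$-solution.
\end{proposition}

\begin{proof}
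Put $\eps:=T_0^\gamma$ and $\ell:=\log(1/\eps)$, and assume that $\eps\leq1/2$. By regularity, the numbers
$$
M:=\sup_{t\leq T_0,\;x\in\Rd}\frac{Du_t(x)}{\rho_t(x)}\,,\qquad
N:=\sup_{t\leq T_0}t\,\|Du_t\|_1
$$
are finite.

\emph{Step 1.} We claim that
\begin{equation}\label{e:key}
Du_t(x)\leq C\rho_t(x)\big(|\mu|+\eps M+\ell N\omega(x)\big)\,.
\end{equation}
For $t\leq\tau$ this follows from \eqref{e:g}. Let $t>\tau$ and $\sigma:=\tau\vee\eps t$. Substituting \eqref{e:mild} for $u_\sigma$ in \eqref{e:duhamel}, we get
$$
u_t=\mu\,g_{t-\sigma}^w*g_\sigma^0
+\int_\tau^\sigma\big(g_{t-\sigma}^w*g_{\sigma-s}^0\big)*F_s^0\,ds
+\int_\sigma^tg_{t-s}^w*F_s^w\,ds\,.
$$
By Corollary~\ref{c:convex}, the two products of kernels are frozen kernels at times $t$ and $t-s$. We apply $D$ at the point $x$ with $w$ fixed, and then choose $w=x$. By \eqref{e:g} and \eqref{e:F},
$$
Du_t(x)\leq C|\mu|\rho_t(x)
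+C\int_0^{\eps t}\rho_{t-s}*(\omega Du_s)(x)\,ds
+C\int_{\eps t}^t(\omega\rho_{t-s})*Du_s(x)\,ds\,.
$$
By Lemma~\ref{l:rho}(f), the first integral is at most
$$
CM\rho_t(x)\int_0^{\eps t}\big[(t-s)^{-1}+(t-s)^{\gamma-1}+s^{\gamma-1}\big]ds\leq C\eps M\rho_t(x)\,.
$$
For the second we use Lemma~\ref{l:rho}(e). At every $x'$, either $\rho_s(x')\leq C\rho_t(x)$ or $\rho_{t-s}(x-x')\leq C\rho_t(x)$. In the latter case we also use $\omega(x-x')\leq\omega(x')+\omega(x)$. Thus
$$
(\omega\rho_{t-s})(x-x')\,Du_s(x')\leq
C\rho_t(x)\big[M(\omega\rho_{t-s})(x-x')+M(\omega\rho_s)(x')+\omega(x)Du_s(x')\big].
$$
By Lemma~\ref{l:rho}(d), the second integral is therefore at most
$$
C\rho_t(x)\int_{\eps t}^t\Big[M(t-s)^{\gamma-1}+Ms^{\gamma-1}+\frac{N\omega(x)}{s}\Big]ds
\leq C\rho_t(x)\big(\eps M+\ell N\omega(x)\big)\,.
$$
This proves \eqref{e:key}.

\emph{Step 2.} We use \eqref{e:key} twice: pointwise, and integrated in $x$. Since $t\|\rho_t\|_1\leq C$ and $t\|\omega\rho_t\|_1\leq C\eps$, there is $C_1\geq1$, independent of $T_0$, such that
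$$
M\leq C_1(|\mu|+\eps M+\ell N)\,,\qquad N\leq C_1(|\mu|+\eps M+\eps\ell N)\,.
$$
Fix $T_0$ so small that $C_1(1+2C_1\ell)\,\eps\leq1/2$. The second inequality gives $N\leq2C_1(|\mu|+\eps M)$. The first then gives $M\leq C_1(1+2C_1\ell)|\mu|+M/2$. Hence $M\leq C|\mu|$.

\emph{Step 3.} We now have $|F_s^0|\leq C|\mu|\omega\rho_s$. By \eqref{e:g} and Lemma~\ref{l:rho}(f),
$$
r_{t-s}^j\,|\nabla^jg_{t-s}^0*F_s^0|\leq C|\mu|\rho_t\big[\omega+t^\gamma+(t-s)s^{\gamma-1}\big]\,,\qquad j=0,1\,.
$$
Insert this in \eqref{e:mild}. For $j=0$ we get the second bound in \eqref{e:apriori}. For $j=1$ we get the gradient bound, because $r_{t-s}^{-1}\leq Cr_t^{-1}(t/(t-s))^{1/\lah}$ and $\lah>1$ under $\Pa$. Finally, the difference of two $(a,\tau)$-solutions has mass $0$, so it vanishes.
\end{proof}

From now on $T_0$ is fixed.

\subsection{Stability and existence}

\begin{proposition}\label{p:stab}
Let $a_n,a\in\cA$, with $a_n(x,z)\to a(x,z)$ for all $x$ and all $z\neq0$. Let $\tau_n\to0$, and suppose that $u^n$ is an $(a_n,\tau_n)$-solution. Then there is an $(a,0)$-solution $u$, and whenever $(t_n,x_n)\to(t,x)$ in $(0,T_0]\times\Rd$,
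$$
u_{t_n}^n(x_n)\to u_t(x)\,,\qquad \LL^{a_n}u_{t_n}^n(x_n)\to\LL^au_t(x)\,.
$$
Under $\Pa$, also $\nabla u_{t_n}^n(x_n)\to\nabla u_t(x)$.
\end{proposition}

\begin{proof}
Fix $t_0\in(0,T_0)$, and let $t\geq t_0$ and $\tau_n\leq t_0/2$. In this proof constants may depend on $t_0$. By \eqref{e:apriori}, $u_s^n$ and $Du_s^n$ are uniformly bounded for $s\geq t_0/2$. For $0<\eta\leq t_0/2$ and $w\in\Rd$, formula \eqref{e:duhamel} with $\sigma=t-\eta$ reads $u_t^n=V+R$, where $R$ is the integral term. By \eqref{e:g}, \eqref{e:F} and Lemma~\ref{l:rho}(d),
$$
\|V\|_{C_b^2}\leq C_\eta\,,\qquad \|R\|_\infty\leq C\eta\,,\qquad
DR(w)\leq C\int_0^\eta\|\omega\rho_s\|_1\,ds\leq C\eta^\gamma\,.
$$
Under $\Pa$ we also have $\|\nabla R\|_\infty\leq C\eta^{1-1/\lah}$.

Since $\eta$ is arbitrary, the functions $u_t^n$, and under $\Pa$ their gradients, are bounded and uniformly equicontinuous in $x$. Moreover, for $\zeta\leq1$,
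$$
\int_{|z|<\zeta}|\delta u_t^n(w;z)|\,\nu(|z|)\,dz\leq C_\eta\int_{|z|<\zeta}|z|^m\nu(|z|)\,dz+C\eta^\gamma\,.
$$
Letting $\zeta\to0$ and then $\eta\to0$, we obtain
\begin{equation}\label{e:UI}
\lim_{\zeta\to0^+}\ \sup_{n,t,w}\ \int_{|z|<\zeta}|\delta u_t^n(w;z)|\,\nu(|z|)\,dz=0\,.
\end{equation}

By \eqref{e:eq}, the $u^n$ are uniformly Lipschitz in $t\geq t_0$. The Arzel\`a--Ascoli theorem gives a subsequence that converges to some $u$ locally uniformly on $(0,T_0]\times\Rd$. Under $\Pa$ the gradients converge in the same sense, because equicontinuity makes them uniform limits of difference quotients. Along the subsequence we therefore have
$$
\delta u_{t_n}^n(x_n;\cdot)\to\delta u_t(x;\cdot)\qquad\text{in }L^1(\nu(|z|)dz)\,.
$$
Indeed, on $\{|z|\geq\zeta\}$ this is bounded convergence, and on $\{|z|<\zeta\}$ we use \eqref{e:UI} and Fatou's lemma.

It follows that $u$ is regular. As $a_n(x_n,z)\to a(x,z)$ boundedly, it also follows that $\LL^{a_n}u_{t_n}^n(x_n)\to\LL^au_t(x)$. Likewise, the functions $F^0$ associated with $(a_n,u^n)$ converge pointwise to the one associated with $(a,u)$. The frozen kernels converge by Proposition~\ref{p:frozen}. We may pass to the limit in \eqref{e:mild}, since $C(t-s)\rho_{t-s}(x-x')(\omega\rho_s)(x')$ is an integrable majorant. So $u$ is an $(a,0)$-solution. It is unique, hence the whole sequence converges.
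\end{proof}

\begin{proposition}\label{p:exist}
For every $a\in\cA$ there is an $(a,0)$-solution.
\end{proposition}

\begin{proof}
For $1/n<|z|<n$, let $a_n(\cdot,z)$ be the standard mollification of $a(\cdot,z)$ at scale $1/n$. For all other $z$ put $a_n(\cdot,z)=\kappa_0$. Then $a_n\in\cA$ and $a_n\to a$ for $z\neq0$. By Proposition~\ref{p:stab}, it suffices to find an $(a_n,\tau)$-solution for fixed $n$ and $\tau\in(0,T_0)$. The constants may now depend on $n$ and $\tau$.

Write $g_t=g_t^{a_n(0,\cdot)}$, $B=\LL^{a_n}-\LL^{a_n(0,\cdot)}$ and $\|f\|_{(j)}=\sum_{i\leq j}\|\nabla^if/\rho_{T_0}\|_\infty$. The operator $B$ involves only jumps with $1/n<|z|<n$, and its coefficient has bounded derivatives in $x$. By Lemma~\ref{l:rho}(c), $\|Bf\|_{(2)}\leq C\|f\|_{(2)}$ under $\Pb$ and $\Pc$, while $\|Bf\|_{(1)}\leq C\|f\|_{(2)}$ under $\Pa$. Next, $(t\rho_t)*\rho_{T_0}\leq C\rho_{T_0}$ by Lemma~\ref{l:rho}(f). Putting one derivative on $g_t$ under $\Pa$, we get from \eqref{e:g} that
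$$
\|g_t*Bf\|_{(2)}\leq Ct^{-\vartheta}\|f\|_{(2)}\,,
$$
where $\vartheta=1/\lah<1$ under $\Pa$ and $\vartheta=0$ otherwise.

Consider the Banach space of functions $v$ on $[\tau,T_0]\times\Rd$ that are continuous together with their spatial derivatives up to order two, and have finite norm $\sup_te^{-\lambda t}\|v_t\|_{(2)}$. It contains $g$, by \eqref{e:g} and Lemma~\ref{l:rho}(b). The formula
$$
v_t\longmapsto g_t+\int_0^{t-\tau}g_s*Bv_{t-s}\,ds
$$
maps this space into itself; continuity follows by dominated convergence. Its Lipschitz constant is at most $C\int_0^{T_0}e^{-\lambda s}s^{-\vartheta}ds$, which is less than $1$ for large $\lambda$. Let $u$ be the fixed point, extended by $u_t=g_t$ for $t<\tau$. Then $u$ is regular by Lemma~\ref{l:D} and \eqref{e:g}, and it satisfies \eqref{e:mild}.
\end{proof}

\subsection{Properties of $p^{\kappa}(t,x,y)$ for small times}

Let $u^y$ be the $(a^y,0)$-solution for $a^y(x,z):=\kappa(x+y,z)$. For $t\leq T_0$ we define
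$$
p^{\kappa}(t,x,y):=u_t^y(x-y)\,,\qquad P_tf(x):=\int_{\Rd}p^{\kappa}(t,x,y)f(y)\,dy\,,\qquad P_0f:=f\,.
$$

\begin{lemma}\label{l:small}
The following statements hold for $t\in(0,T_0]$.
\begin{itemize}
\item[(a)] The functions $p^{\kappa}$, $\LL_x^{\kappa}p^{\kappa}$ and, under $\Pa$, $\nabla_xp^{\kappa}$ are jointly continuous, and $\partial_tp^{\kappa}=\LL_x^{\kappa}p^{\kappa}$.
\item[(b)] The functions $|p^{\kappa}|$, $t\,D_xp^{\kappa}$ and, under $\Pa$, $r_t|\nabla_xp^{\kappa}|$ are at most $Ct\rho_t(x-y)$.
\item[(c)] If $f$ is bounded and uniformly continuous, then $\|P_tf-f\|_\infty\to0$ as $t\to0^+$.
\end{itemize}
\end{lemma}

\begin{proof}
The continuity in (a) is Proposition~\ref{p:stab} with $a_n=a^{y_n}$ and $\tau_n=0$. Consequently \eqref{e:eq} holds everywhere and can be differentiated in $t$. Part (b) follows from Proposition~\ref{p:apriori} and \eqref{e:g}. To prove (c), combine \eqref{e:apriori} with \eqref{e:lip}:
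$$
\big|p^{\kappa}(t,x,y)-g_t^{\kappa(x,\cdot)}(x-y)\big|\leq C\big(\omega(x-y)+t^\gamma\big)\,t\rho_t(x-y)\,.
$$
The right-hand side has integral at most $Ct^\gamma$ in $y$, and $g_t^{\kappa(x,\cdot)}$ has integral $1$. Hence, by \eqref{e:g} and Lemma~\ref{l:rho}(d), for every $r>0$,
$$
\|P_tf-f\|_\infty\leq C\big(t^\gamma+t\,h(r)\big)\|f\|_\infty+C\sup_{|x-y|\leq r}|f(x)-f(y)|\,.
$$
Let $t\to0^+$ and then $r\to0^+$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{A maximum principle}

\begin{theorem}\label{t:max}
Assume $\PG$. Let $u$ be bounded and continuous on $[0,T]\times\Rd$, and let $\partial_tu=\LL^{\kappa,0^+}u$ on $(0,T]\times\Rd$. If $u(0,\cdot)\leq0$, then $u\leq0$. In particular, such a function is determined by $u(0,\cdot)$.
\end{theorem}

\begin{proof}
Take a smooth $\phi\geq0$ with $\phi(0)=0$ and $\phi(x)=\|u\|_\infty$ for $|x|\geq1$, and put $\phi_R=\phi(\cdot/R)$. Up to a constant, $|\delta\phi_R(x;z)|$ is bounded by $(|z|/R)^m$ for $|z|<1$ and by $1\land(|z|/R)$ for $|z|\geq1$. So, given $\eps>0$, we have $\|\LL^{\kappa}\phi_R\|_\infty<\eps$ for large $R$.

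The function $v=u-\phi_R-\eps t$ is non-positive for $t=0$ and for $|x|\geq R$. If it were positive somewhere, it would attain its maximum at a point $(t,x)$ with $t>0$. There $\partial_tv\geq0$ and $\delta v(t,x;\cdot)\leq0$, because under $\Pa$ the gradient vanishes. This contradicts
$$
\partial_tv-\LL^{\kappa,0^+}v=\LL^{\kappa}\phi_R-\eps<0\,.
$$
Thus $v\leq0$. Let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:further}}

We first show that the constructed kernel has the properties listed in Theorem~\ref{t:further}. Together with uniqueness, this will prove both theorems.

\begin{proof}[Proof of Theorem~\ref{t:further}]
Let $(t,x)$ range over a compact subset of $(0,T_0]\times\Rd$. By Lemma~\ref{l:small} and Lemma~\ref{l:rho}(b),(c), the functions $p^{\kappa}$, $\partial_tp^{\kappa}$, $D_xp^{\kappa}$ and, under $\Pa$, $\nabla_xp^{\kappa}$ are dominated by a multiple of $\rho_{T_0}(y)$. By dominated convergence and Fubini's theorem, for bounded Borel $f$,
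\begin{equation}\label{e:Pt}
\partial_tP_tf(x)=\LL^{\kappa}P_tf(x)=\int_{\Rd}\LL_x^{\kappa}p^{\kappa}(t,x,y)f(y)\,dy\,.
\end{equation}
If $f$ is also uniformly continuous, then $P_tf(x)$ is bounded and continuous on $[0,T_0]\times\Rd$, so Theorem~\ref{t:max} applies. Taking $f\leq0$ gives $p^{\kappa}\geq0$, and taking $f=1$ gives $P_t1=1$. Taking $f=p^{\kappa}(s,\cdot,y)\in C_0(\Rd)$ and comparing $P_tf$ with $p^{\kappa}(t+s,\cdot,y)$ gives the Chapman--Kolmogorov equation for $t+s\leq T_0$.

For $t>T_0$, write $t=t_1+\dots+t_n$ with $0<t_i\leq T_0$, and define $p^{\kappa}(t,\cdot,\cdot)$ as the composition of the kernels $p^{\kappa}(t_i,\cdot,\cdot)$. Passing to a common refinement shows that this does not depend on the partition. Thus (1) holds for all times. The composition is continuous in $(x,y)$ by dominated convergence. Lemma~\ref{l:rho}(f) gives $p^{\kappa}(t,x,y)\leq C_T\,t\rho_t(x-y)$ for $t\leq T$.

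Finally, let $t_*\in[T_0,T]$ and $s=t_*-T_0/2$. For $t$ near $t_*$ we have
$$
p^{\kappa}(t,\cdot,y)=P_{t-s}\big[p^{\kappa}(s,\cdot,y)\big]\,.
$$
By \eqref{e:Pt} and the same domination, the assertions of Lemma~\ref{l:small}(a) hold near $t_*$. At $t=t_*$ the formula bounds $D_xp^{\kappa}$, and under $\Pa$ also $|\nabla_xp^{\kappa}|$, by
$$
C_T\,\rho_{T_0/2}*(s\rho_s)(x-y)\leq C_T\,\rho_t(x-y)\,.
$$
In view of Lemma~\ref{l:rho}(b), this proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have just shown that $p^{\kappa}$ is jointly continuous and satisfies (i) and (iv). The limit in (ii) is Lemma~\ref{l:small}(c). Property (iii) holds with $f_0=\rho_{t_0}$, because $|\LL^{\kappa,\eps}f|\leq\gamma_0\kappa_1Df$ and $\rho_t\leq\rho_{t_0}\leq\rho_{t_0}(0)$ for $t\geq t_0$.

Now let $p$ be any function satisfying (i)--(iv). For $f\in C_c^\infty(\Rd)$ put $u(t,x)=\int p(t,x,y)f(y)\,dy$ and $u(0,\cdot)=f$. By (ii) and (iii), $u$ is bounded and continuous on $[0,T]\times\Rd$ for every $T$. By (i) and (iii), $\partial_tp$ is bounded for $y\neq x$, locally uniformly in $t>0$. Hence
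$$
\partial_tu(t,x)=\int_{\Rd}\LL_x^{\kappa,0^+}p(t,x,y)f(y)\,dy\,.
$$
Under $\Pa$, property (iv) lets us take $\nabla_x$ under the integral defining $u$. For $\eps>0$, Fubini's theorem, justified by (iii) and (iv), gives
$$
\LL^{\kappa,\eps}u(t,x)=\int_{\Rd}\LL_x^{\kappa,\eps}p(t,x,y)f(y)\,dy\,.
$$
Letting $\eps\to0^+$ and using (iii) again, we get $\partial_tu=\LL^{\kappa,0^+}u$. By Theorem~\ref{t:max}, $u$ is determined by $f$. Since $f$ is arbitrary and the kernels are continuous, $p=p^{\kappa}$.
\end{proof}

\section{Appendix -- the bound function}\label{s:app}

The function $r^2h(r)$ is non-decreasing. Therefore \eqref{e:wlsc} extends to $r\leq R$, for any $R\geq1$, with the constant $C_hR^2$. Choose $\lambda\in(0,1)$ so that $h(\lambda r)\geq2h(r)$ for $r\leq R$. The integrands of $h(\lambda r)$ and $h(r)$ agree on $\{|z|\geq r\}$, so
\begin{equation}\label{e:Kh}
K(r)\leq h(r)\leq h(\lambda r)-h(r)\leq\lambda^{-2}K(r)\,,\qquad r\leq R\,.
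\end{equation}
Next, $k(r)=\int_{|z|<1}|z|^2\nu(r|z|)\,dz$ is non-increasing, while $r^{d+2}k(r)$ is non-decreasing. Thus, for $r>0$ and $\Lambda\geq1$,
\begin{equation}\label{e:k}
k(\Lambda r)\leq k(r)\leq\Lambda^{d+2}k(\Lambda r)\,,\qquad
\nu(r)\leq Ck(r)\,,\qquad
\int_{|x|>r}k(|x|)\,dx=Ch(r)\,.
\end{equation}
The last formula is the identity $\int_r^\infty K(s)s^{-1}ds=h(r)/2$, which follows from Tonelli's theorem.

\begin{lemma}\label{l:rho}
Let $T>0$. With $C$ depending also on $T$, the following hold for $s,t\in(0,T]$, $x,z\in\Rd$ and $r\geq0$.
\begin{itemize}
\item[(a)] If $s\leq t$, then $(t/s)^{1/2}\leq r_t/r_s\leq C(t/s)^{1/\lah}$.
\item[(b)] $t\rho_t\leq\Upsilon_t\leq Ct\rho_t$. If $s\leq t$, then $\rho_t\leq\rho_s\leq(r_t/r_s)^{d+2}\rho_t$.
\item[(c)] $\rho_t(x+z)\leq(1+|z|/r_t)^{d+2}\rho_t(x)$.
\item[(d)] $\int_{|x|>r}\rho_t(x)\,dx\leq Ch(r\vee r_t)$, $\ \|\rho_t\|_1\leq Ct^{-1}$ and $\|\omega\rho_t\|_1\leq Ct^{\gamma-1}$.
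\item[(e)] $\rho_s(x)\land\rho_t(z)\leq C\rho_{s+t}(x+z)$.
\item[(f)] $\rho_s*\rho_t\leq C(s^{-1}+t^{-1})\rho_{s+t}$ and $\rho_s*(\omega\rho_t)\leq C\big(s^{-1}\omega+s^{\gamma-1}+t^{\gamma-1}\big)\rho_{s+t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) restates the monotonicity of $r^2h(r)$ and the extended form of \eqref{e:wlsc}. We have $t\rho_t(x)=tk(r_t)\land tk(|x|)$ and $tk(r_t)=r_t^{-d}K(r_t)/h(r_t)$, so (b) follows from \eqref{e:Kh} and \eqref{e:k}. Parts (c) and (e) follow from \eqref{e:k} and the inequalities
$$
r_t\vee|x|\leq(1+|z|/r_t)\,(r_t\vee|x+z|)\,,\qquad
r_{s+t}\vee|x+z|\leq C\max\{r_s,|x|,r_t,|z|\}\,,
$$
where the second one uses (a) with $2T$ in place of $T$.

The first two bounds in (d) follow from \eqref{e:k} and $\int_{|x|\leq r_t}\rho_t=CK(r_t)\leq Ch(r_t)$. For the third we use \eqref{e:wlsc}, $2\gamma<\lah$ and (a):
$$
\|\omega\rho_t\|_1\leq C\int_0^1r^{2\gamma-1}h(r\vee r_t)\,dr
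\leq\frac Ct\int_0^\infty r^{2\gamma-1}\Big(1\land\frac{r_t}{r}\Big)^{\lah}dr
=\frac{Cr_t^{2\gamma}}{t}\leq Ct^{\gamma-1}\,.
$$

Finally, (e) gives $\rho_s(x-z)\rho_t(z)\leq C\rho_{s+t}(x)\big[\rho_s(x-z)+\rho_t(z)\big]$. Integrating in $z$ and using (d), we get the first bound in (f). For the second, multiply by $\omega(z)$ before integrating, and use $\omega(z)\leq\omega(x)+\omega(x-z)$ in the term containing $\rho_s(x-z)$.
\end{proof}

\begin{lemma}\label{l:mom}
For $r\in(0,1]$ we have $\int_{|z|\geq r}\nu(|z|)dz\leq h(r)$ and $\int_{|z|<r}|z|^2\nu(|z|)dz\leq r^2h(r)$. Moreover,
$$
\int_{r\leq|z|<1}|z|\,\nu(|z|)\,dz\leq Crh(r)\ \text{ under }\Pa\,,\qquad
\int_{|z|<r}|z|\,\nu(|z|)\,dz\leq Crh(r)\ \text{ under }\Pb\,.
$$
\end{lemma}

\begin{proof}
The first two bounds are immediate from the definition of $h$. They imply that the integral of $|z|\nu(|z|)$ over $\{s\leq|z|<2s\}$ is at most $2sh(s)$. Under $\Pa$ we sum over $s=2^jr<1$, $j\geq0$, using $sh(s)\leq C_h2^{-j(\lah-1)}rh(r)$. Under $\Pb$ we sum over $s=2^{-j}r$, $j\geq1$, using $sh(s)\leq c_h^{-1}2^{-j(1-\uah)}rh(r)$.
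\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{CHM}
P.-\'E. Chaudru de Raynal, I.~Honor\'e, and S.~Menozzi.
\newblock Sharp Schauder estimates for some degenerate Kolmogorov equations.
\newblock arXiv:1810.12227.

\bibitem{CMP}
P.-\'E. Chaudru de Raynal, S.~Menozzi, and E.~Priola.
\newblock Schauder estimates for drifted fractional operators in the supercritical case.
\newblock arXiv:1902.02616.

\bibitem{CZ16}
Z.-Q. Chen and X.~Zhang.
\newblock Heat kernels and analyticity of non-symmetric jump diffusion semigroups.
\newblock {\em Probab. Theory Related Fields}, 165:267--312, 2016.

\bibitem{CZ17}
Z.-Q. Chen and X.~Zhang.
\newblock Heat kernels for time-dependent non-symmetric stable-like operators.
\newblock arXiv:1709.04614.

\bibitem{CZ20}
Z.-Q. Chen and X.~Zhang.
\newblock Heat kernels for time-dependent non-symmetric mixed L\'evy-type operators.
\newblock arXiv:2010.03687.

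\bibitem{GS2}
T.~Grzywny and K.~Szczypkowski.
\newblock Estimates of heat kernels of non-symmetric L\'evy processes.
\newblock arXiv:1710.07793.

\bibitem{GS}
T.~Grzywny and K.~Szczypkowski.
\newblock Heat kernels of non-symmetric L\'evy-type operators.
\newblock arXiv:1804.01313.

\bibitem{Jin}
P.~Jin.
\newblock Heat kernel estimates for non-symmetric stable-like processes.
\newblock arXiv:1709.02836.

\bibitem{KS}
K.~Kaleta and P.~Sztonyk.
\newblock Estimates of transition densities and their derivatives for jump L\'evy processes.
\newblock {\em J. Math. Anal. Appl.}, 431:260--282, 2015.

\bibitem{KSV}
P.~Kim, R.~Song, and Z.~Vondra\v{c}ek.
\newblock Heat kernels of non-symmetric jump processes: beyond the stable case.
\newblock arXiv:1606.02005.

\bibitem{KK}
V.~Knopova and A.~Kulik.
\newblock Intrinsic compound kernel estimates for the transition probability density of L\'evy-type processes and their applications.
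\newblock {\em Probab. Math. Statist.}, 37:53--100, 2017.

\bibitem{Levi}
E.~E. Levi.
\newblock Sulle equazioni lineari totalmente ellittiche alle derivate parziali.
\newblock {\em Rend. Circ. Mat. Palermo}, 24:275--317, 1907.

\bibitem{MPZ}
S.~Menozzi, A.~Pesce, and X.~Zhang.
\newblock Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift.
\newblock arXiv:2006.07158.

\bibitem{MZ}
S.~Menozzi and X.~Zhang.
\newblock Heat kernel of supercritical nonlocal operators with unbounded drifts.
\newblock arXiv:2012.14775.

\bibitem{MS}
J.~Minecki and K.~Szczypkowski.
\newblock Non-symmetric L\'evy-type operators.
\newblock arXiv:2112.13101.

\bibitem{Sz}
K.~Szczypkowski.
\newblock Fundamental solution for super-critical non-symmetric L\'evy-type operators.
\newblock {\em Adv. Differential Equations}, 29:291--338, 2024.

\end{thebibliography}

\end{document}
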